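# Determinantal Point Processes Forget Their Length-Scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** An L-ensemble built on a stationary kernel depends on an inverse length-scale $\varepsilon$. Barthelmé, Tremblay, Usevich and Amblard identified its limit as $\varepsilon\to0$, for a fixed ground set and sample size. We show that the same process appears when $\varepsilon$ is held fixed and the sample size $m$ grows.

For a finitely smooth kernel and any bounded ground set in $\mathbb R^d$, the L-ensemble and its flat limit can be coupled to share all but $o(m)$ points whenever $\varepsilon\ll m^{1/d}$. In dimension at most three they even merge in total variation at every fixed $\varepsilon$, and this fails from dimension four on. For the Gaussian kernel, on non-degenerate ground sets, the coupling exists whenever $\varepsilon\ll m^{1/(2d)}$. Both thresholds are sharp.

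## Introduction

Determinantal point processes (DPPs) select points that tend to stay apart, which makes them useful in subsampling, numerical integration and experimental design [14, 20]. They are usually specified as *L-ensembles*: a set $X$ of $m$ points is drawn with probability proportional to
$$\det[\kappa_\varepsilon(x,y)]_{x,y\in X},\qquad \kappa_\varepsilon(x,y)=f(\varepsilon\|x-y\|).$$
The user has to choose $f$ and $\varepsilon$, with little guidance.

Barthelmé, Tremblay, Usevich and Amblard [5] proposed to remove $\varepsilon$ by sending it to zero. They proved that this *flat limit* exists, is repulsive, and depends on $f$ mainly through its smoothness. Their theorems keep the ground set and $m$ fixed. They do not say whether the flat limit resembles the processes used in practice, where $\varepsilon$ is of order one or larger and $m$ is large. Growing ground sets, continuous ground sets and manifolds are left open in [5].

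This paper shows that for large $m$ the flat limit describes the L-ensemble over a wide range of length-scales, and determines that range.

### Contributions

- **Finitely smooth kernels** (Theorem 2.1). At fixed $\varepsilon$, the L-ensemble and its flat limit can be coupled so that they differ by $O(1)$ points if $d=1$, by $O(\log m)$ points if $d=2$, and by $O(m^{1-2/d})$ points if $d\ge3$. The bound is uniform over all ground sets in the unit ball, and remains $o(m)$ as long as $\varepsilon\ll m^{1/d}$.
- **A critical dimension** (Theorems 2.2 and 2.3). If $d\le3$, the total variation distance between the two processes tends to zero at every fixed $\varepsilon$. This is false in every dimension $d\ge4$.
- **The Gaussian kernel** (Theorems 3.1 and 3.2). The sample shares all but $o(m)$ points with the polynomial ensemble when $\varepsilon\ll m^{1/(2d)}$. This fails once $\varepsilon$ exceeds a constant times $m^{1/(2d)}$.
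- **Two general theorems** (Section 4). The first compares two L-ensembles by a quantity that does not involve the ground set. The second says that kernels with equivalent Gaussian measures have L-ensembles that merge in total variation.

The closest precedent is in kriging. Stein [19] showed that equivalent Gaussian measures give asymptotically identical predictions. Matérn fields with different ranges are equivalent, after rescaling, in dimension at most three [23] and not in higher dimension [1, 8]. Equivalent Gaussian measures stay at a positive distance from each other, whereas the distance between the corresponding DPPs tends to zero.

Distances between DPPs have been bounded through their marginal kernels by Baraud [3] and by Lyons and Thom [16]. One-point asymptotics for Sobolev kernels are in [17], and discrete-to-continuous limits are studied in [13]. We know of no earlier result relating the law of an L-ensemble at a fixed length-scale to its flat limit at large sample size.

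Our results have some limitations. We treat fixed-size processes. Among completely smooth kernels we treat only the Gaussian. The convergence in total variation comes without a rate, and the lower bounds are proved for specific natural ground measures.

### Practical implications

The argument for the flat limit in [5] is that it is a sensible process with one parameter fewer. Our results show that little is lost by using it: below the thresholds, tuning $\varepsilon$ can change only a vanishing fraction of the sample.

### Structure of the paper

Section 1 gives definitions and background. Sections 2 and 3 state the results for finitely smooth and Gaussian kernels. Section 4 proves the two general theorems, and Section 5 draws practical consequences. The remaining proofs are in the appendices.

## 1. Definitions and background

Throughout, $B$ is the closed unit ball of $\mathbb R^d$. A *ground measure* is a probability measure $\mu$ on $B$, with support $\Omega$. A finite ground set corresponds to a finitely supported $\mu$. A *kernel* is a continuous, symmetric, positive semi-definite function. We write $\mathcal P_n$ for the polynomials of degree at most $n$. The constants $c,C>0$ may change from line to line.

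### 1.1. Kernels, smoothness orders

Let $\beta>0$ not be an even integer, and put $s=(d+\beta)/2$ and $r=\lceil\beta/2\rceil$.

**Definition 1.1.** A family of kernels is *finitely smooth with exponent $\beta$* if
$$\kappa_\varepsilon(x,y)=\int\cos(\xi\cdot(x-y))\,g_\varepsilon(\xi)\,d\xi,\qquad g_\varepsilon(\xi)=\varepsilon^{-2s}g(\xi/\varepsilon),$$
where $g\ge0$ is even and integrable, and
$$\big|g(\xi)-|\xi|^{-2s}\big|\le C_g\,|\xi|^{-2s}\min(1,|\xi|^{-2}).\tag{1}$$
We also put $g_0(\xi)=|\xi|^{-2s}$.

Constant factors have no effect on fixed-size L-ensembles, so the normalisation in (1) is harmless. The Matérn kernels, with $g=(1+|\xi|^2)^{-s}$, are examples. So is every positive definite kernel $f(\varepsilon\|x-y\|)$ of smoothness order $r$ in the sense of [5], provided $f$ is smooth on $[0,\infty)$ and decreases rapidly with its derivatives. In that case $\beta=2r-1$, and (1) holds because only the odd Taylor coefficients of $f$ contribute to the tail of the Fourier transform.

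### 1.2. L-ensembles and extended L-ensembles

For $X=\{x_1,\dots,x_m\}$, let $L_X=[\kappa(x_i,x_j)]$. The *fixed-size L-ensemble* $P_m(\kappa)$ has density
$$\det L_X\,/\,(m!\,e_m)$$
with respect to $\mu^{\otimes m}$. Here $e_m$ is the $m$-th elementary symmetric function of the eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ of $\kappa$ on $L^2(\mu)$. The notation presupposes $e_m>0$.

If $E\subset L^2(\mu)$ has basis $\phi_1,\dots,\phi_m$, the *projection DPP* $P(E)$ has density proportional to $\det[\phi_j(x_i)]^2$.

Given functions $V=(v_1,\dots,v_p)$, let $V_X=[v_j(x_i)]$. The *extended L-ensemble* [21] has density proportional to
$$\pi_{\kappa,V}(X)=\lim_{\Theta\to\infty}\Theta^{-p}\det(L_X+\Theta V_XV_X^\top)=\det(V_X^\top V_X)\,\det(Q^\top L_XQ),\tag{2}$$
where $Q$ is an orthonormal basis of $\ker V_X^\top$. Only the restriction of $L_X$ to $\ker V_X^\top$ matters, and only this restriction needs to be positive.

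The *flat limit* $P_m^\star$ with exponent $\beta$ is the extended L-ensemble in which the kernel is $(-1)^r\|x-y\|^\beta$ and $V$ is a basis of the restrictions of $\mathcal P_{r-1}$ to $\Omega$. It is defined for $p\le m\le|\Omega|$. For odd $\beta$ it is the limit found in [5, Theorem 5.1], and for general $\beta$ it is the default process proposed in [21].

### 1.3. Distances, and three lemmas

We use $d_{TV}(P,P')=\sup_A|P(A)-P'(A)|$ and
$$W(P,P')=\inf\,\mathbb E\,|X\setminus X'|,$$
the infimum being over all couplings. Thus $W$ is the expected number of points that must be replaced to turn one sample into the other. It satisfies the triangle inequality, is convex under mixtures, and is at most $m\,d_{TV}$.

The first two lemmas are known.

**Lemma 1.2** (Goldman [10], Lyons [15]). If $E\subset E'$, then $P(E)$ and $P(E')$ can be coupled so that $X\subset X'$. Consequently, for any two spaces of dimension $m$,
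$$W(P(E),P(E'))\le m-\dim(E\cap E').$$

**Lemma 1.3** (Borcea, Brändén and Liggett [9]). Let $S$ be a fixed-size L-ensemble on a countable set. The indicators $1_{j\in S}$ are pairwise negatively correlated. If $0<\mathbb P(j\in S)<1$, the conditional laws given $j\in S$ and given $j\notin S$ have a coupling $(S_1,S_0)$ with $S_1\setminus\{j\}\subset S_0$.

Indeed, on a finite set such a process is strongly Rayleigh, hence negatively associated [9]. Negative association passes to countable sets by truncation, and Strassen's theorem gives the coupling.

The third lemma describes our main tool. Expand a kernel in continuous features, $\kappa(x,y)=\sum_j\phi_j(x)\phi_j(y)$. The features need not be orthogonal or linearly independent. Put $k_x=(\phi_j(x))_j\in\ell^2$, and let $(b_j)$ be the standard basis of $\ell^2$. Let $\Pi_X$ be the orthogonal projection onto $\operatorname{span}\{k_x:x\in X\}$, and put $\sigma_X(x)=\|(I-\Pi_X)k_x\|$.

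**Lemma 1.4 (the dual process).** Draw a pair $(S,X)$, with $S$ a set of $m$ indices, with density proportional to $\det[\phi_j(x)]_{j\in S,x\in X}^2$.

1. $X\sim P_m(\kappa)$, and $S$ is the fixed-size L-ensemble of the Gram matrix $[\langle\phi_i,\phi_j\rangle_\mu]$.
2. Given $S$, $X\sim P(E_S)$, where $E_S=\operatorname{span}\{\phi_j:j\in S\}$.
3. $\mathbb P(j\notin S\mid X)=\|(I-\Pi_X)b_j\|^2$.
4. For every orthogonal projection $\Pi$ of rank $k\le m$,
$$\mathbb E\int\sigma_X^2\,d\mu\le\frac{m+1}{m+1-k}\int\|(I-\Pi)k_x\|^2\,d\mu(x).$$

*Proof.* Parts 1–3 follow from the Cauchy–Binet and Andréief identities. For part 3, note that given $X$, the set $S$ is the projection DPP with marginal kernel $\Pi_X$.

Part 4 is the volume sampling bound of [11]; see also [6]. Since $\det L_{X\cup\{x\}}=\sigma_X(x)^2\det L_X$, its left side equals $(m+1)e_{m+1}/e_m$. Every set of $m+1$ indices contains at least $m+1-k$ indices larger than $k$, so
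$$(m+1-k)\,e_{m+1}\le e_m\sum_{j>k}\lambda_j .$$
By Ky Fan's principle, the last sum is at most $\int\|(I-\Pi)k_x\|^2d\mu$. ∎

When the features are eigenfunctions, this is the usual mixture representation [12]. We will instead choose features adapted to two kernels at once.

## 2. The large-sample limit (finitely smooth kernels)

### 2.1. A univariate example

Take $\mu$ uniform on $[0,1]$ and the kernel $e^{-\varepsilon|x-y|}$. For ordered points with gaps $\delta_i$,
$$\det L_X=\prod_{i<m}(1-e^{-2\varepsilon\delta_i})=(2\varepsilon)^{m-1}\Big(\prod_{i<m}\delta_i\Big)\exp\Big(-\varepsilon(x_m-x_1)+O\big(\varepsilon^2\textstyle\sum_i\delta_i^2\big)\Big).$$
The product of the gaps is the density of the flat limit. As $m\to\infty$, we have $x_m-x_1\to1$ and $\sum\delta_i^2\to0$ in probability. The likelihood ratio therefore tends to one, whatever the value of $\varepsilon$.

In higher dimension no such formula is available, and we control the fluctuations of the ratio instead.

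### 2.2. The general case

**Theorem 2.1.** Let $\kappa_\varepsilon$ be finitely smooth with exponent $\beta$. There is a constant $C$, depending only on $d,\beta,C_g$, such that for every ground measure, every $\varepsilon>0$ and every $p\le m\le|\Omega|$,
$$W\big(P_m(\kappa_\varepsilon),P_m^\star\big)\le C+C\times\begin{cases}\varepsilon,&d=1,\\ \varepsilon^2\log(2+\sqrt m/\varepsilon),&d=2,\\ \varepsilon^2m^{1-2/d},&d\ge3.\end{cases}$$
In particular $W=o(m)$ whenever $\varepsilon=o(m^{1/d})$.

For the next result the ground set may vary with $m$. Fix $\mu$ with infinite support $\Omega$. Call $(\mu_m)$ an *approximating sequence* if $\mu_m\to\mu$ weakly and $\mu_m$ is supported in $\Omega$ on at least $m$ points. Examples are $\mu_m=\mu$, and (almost surely) the empirical measures of growing i.i.d. samples from $\mu$ with at least $m$ distinct points.

**Theorem 2.2.** Let $d\le3$, and let $\kappa_\varepsilon$ be finitely smooth with exponent $\beta$. For every fixed $\varepsilon>0$ and every approximating sequence of ground measures,
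$$d_{TV}\big(P_m(\kappa_\varepsilon),P_m^\star\big)\longrightarrow0\qquad(m\to\infty).$$

Both theorems are proved in Appendix A.

**Remark.** Nothing is assumed about the shape of $\Omega$ or the regularity of $\mu$. In dimension at most three, the asymptotic law depends on the kernel only through $\beta$.

### 2.3. Sharpness

**Theorem 2.3.** Let $\kappa_\varepsilon$ be the Matérn family with $\beta\ge1$. Suppose that $\mu$ has a bounded density that equals constants $w_1>w_2>0$ on two balls. There are $c,C>0$ with the following property. If $\varepsilon=\varepsilon_m$ stays bounded away from zero and $\varepsilon\le c\,m^{1/d}$, then for large $m$, with $\Delta=\varepsilon^2m^{1-2/d}$,
$$W\big(P_m(\kappa_\varepsilon),P^\star_m\big)\ge c\Delta-C\sqrt m,\qquad d_{TV}\big(P_m(\kappa_\varepsilon),P^\star_m\big)\ge1-\frac{C\sqrt m}{\Delta}-o(1).$$

The proof is in Appendix C.1.

**Remark.** Taking $\varepsilon=c\,m^{1/d}$ shows that the threshold in Theorem 2.1 is sharp. For $d\ge5$, the rate in Theorem 2.1 is attained at every fixed $\varepsilon$, and $d_{TV}\to1$. For $d=4$ we get $\liminf d_{TV}\ge1-C/\varepsilon^2$. So Theorem 2.2 holds exactly when $d\le3$.

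## 3. The large-sample limit (Gaussian kernel)

In this section $\kappa_\varepsilon(x,y)=\exp(-\varepsilon^2\|x-y\|^2)$. Given $m\ge2$, define $n$ by $\dim\mathcal P_{n-1}\le m<\dim\mathcal P_n$, so that $n\asymp m^{1/d}$.

The flat limit is now a polynomial ensemble, which is sensitive to algebraic degeneracies of the ground set. We exclude these by assuming, for some $A\ge1$,
$$\text{every coefficient of every }q\in\mathcal P_n\text{ is at most }A^n\|q\|_{L^2(\mu)}\text{ in absolute value}.\tag{3}$$
This holds with $A$ independent of $m$ if $\mu$ dominates a multiple of Lebesgue measure on some ball, as one sees by expanding in Legendre polynomials. By Lagrange interpolation, it also holds if $\mu$ gives mass at least $e^{-Cn}$ to each point of a regular grid with $n+1$ points per side in a fixed cube.

Under (3), the limit $P_m^\star=\lim_{\varepsilon\to0}P_m(\kappa_\varepsilon)$ exists and is the one described in [5]. When $m=\dim\mathcal P_{n-1}$, it is $P(\mathcal P_{n-1})$.

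**Theorem 3.1.** Under (3), there is $C=C(d,A)$ such that for all $\varepsilon>0$,
$$\frac1m\,W\big(P_m(\kappa_\varepsilon),P^\star_m\big)\le\frac{C}{\log(2+m^{1/d}/\varepsilon^2)}+\frac{C\log m}{m^{1/d}}.$$
In particular $W=o(m)$ whenever $\varepsilon=o(m^{1/(2d)})$.

**Theorem 3.2.** Let $\mu$ be uniform on a cube. There are $c,C>0$ such that, for large $m$,
$$W\big(P_m(\kappa_\varepsilon),P_m^\star\big)\ge cm\qquad\text{whenever}\qquad Cm^{1/d}\le\varepsilon^2\le m^{2/d}/\log m .$$

The proofs are in Appendices B and C.2.

**Remark.** The Gaussian ensemble leaves the flat regime when the length-scale is about the *square root* of the distance between sampled points. A finitely smooth ensemble stays flat until the length-scale reaches that distance itself.

## 4. Comparing L-ensembles: two general theorems

In this section $\Omega$ may be any compact metric space. We consider pairs of kernels
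$$\kappa=\sum_j\phi_j\otimes\phi_j,\qquad\kappa'=\sum_je^{a_j}\,\phi_j\otimes\phi_j,\tag{4}$$
where $(a_j)$ is bounded. We also consider pairs whose difference has *rank at most $q$*, meaning that it equals $\sum_{i,j\le q}M_{ij}\psi_i\otimes\psi_j$ with $M$ symmetric and the $\psi_i$ continuous.

### 4.1. A bound that does not involve the ground set

**Theorem 4.1.** For every ground measure and every $m$:

1. Under (4),
$$W\big(P_m(\kappa),P_m(\kappa')\big)\le\sup_{|S|=m}\sum_{j\in S}|a_j|,\qquad d_{TV}\big(P_m(\kappa),P_m(\kappa')\big)^2\le\frac12\sup_{|S|=m}\sum_{j\in S}a_j^2 .$$
2. If $\kappa'-\kappa$ has rank at most $q$, then $W(P_m(\kappa),P_m(\kappa'))\le q$.

*Proof.* Let $\nu_t$ be the law of the dual process for the features $e^{ta_j/2}\phi_j$, where $0\le t\le1$. Then
$$\nu_t(S)\propto\nu_0(S)\,e^{tT(S)},\qquad T(S)=\sum_{j\in S}a_j .$$
Rescaling features does not change their span. So $P_m(\kappa)$ and $P_m(\kappa')$ arise from $\nu_0$ and $\nu_1$ through the *same* Markov kernel $S\mapsto P(E_S)$. By Lemma 1.2, $W(P(E_S),P(E_{S'}))\le|S\setminus S'|$. It therefore suffices to prove both bounds for $\nu_0$ and $\nu_1$. Write $p_j=\nu_t(j\in S)$.

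Let $F$ be 1-Lipschitz for the distance $|S\setminus S'|$. By Lemma 1.3,
$$|\operatorname{Cov}_t(1_{j\in S},F)|=p_j(1-p_j)\,\big|\mathbb E_t[F\mid j\in S]-\mathbb E_t[F\mid j\notin S]\big|\le p_j .$$
Hence
$$\Big|\frac d{dt}\mathbb E_tF\Big|=|\operatorname{Cov}_t(T,F)|\le\sum_j|a_j|p_j=\mathbb E_t\sum_{j\in S}|a_j| .$$
Integration in $t$ and Kantorovich duality give the first bound.

Let $c_{ij}$ be the covariances of the indicators. They are non-positive off the diagonal, and each row sums to zero because $|S|$ is fixed. Thus
$$\operatorname{Var}_tT=\frac12\sum_{i\ne j}|c_{ij}|(a_i-a_j)^2\le2\sum_jc_{jj}a_j^2\le2\,\mathbb E_t\sum_{j\in S}a_j^2 .$$
The two Kullback–Leibler divergences between $\nu_0$ and $\nu_1$ add up to $\mathbb E_1T-\mathbb E_0T=\int_0^1\operatorname{Var}_tT\,dt$. By Pinsker's inequality this sum is at least $4d_{TV}^2$, which gives the second bound.

For part 2, suppose first that $\kappa'=\kappa+\psi\otimes\psi$, and treat $\psi$ as an extra feature with index $0$. The dual process of $\kappa'$, conditioned on $0\notin S$, is the dual process of $\kappa$. By Lemma 1.3 the two dual processes can be coupled with at most one replacement, so $W\le1$.

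In general write $\kappa'-\kappa=F_+-F_-$, with $F_\pm$ positive and of total rank at most $q$. Then reach the kernel $\kappa+F_+=\kappa'+F_-$ from each side by rank-one additions. ∎

The use of such conditional couplings for Lipschitz functions goes back to Pemantle and Peres [18].

### 4.2. Merging in total variation

Let $H$ be the reproducing kernel Hilbert space of $\kappa$ on $\Omega$. We identify it with the closed span of $\{k_x:x\in\Omega\}$.

**Theorem 4.2.** Along any approximating sequence of ground measures:

1. Suppose that $\kappa'-\kappa$ has finite rank, with factors $\psi_i\in H$. Let $V=(v_1,\dots,v_p)$ be linearly independent elements of $H$, where $p=0$ is allowed. Suppose that, for some $0<c\le1$,
$$u^\top L'_Xu\ge c\,u^\top L_Xu\quad\text{for all finite }X\subset\Omega\text{ and all }u\in\ker V_X^\top.\tag{5}$$
Then the total variation distance between $P_m(\kappa)$ and the size-$m$ extended L-ensemble of $(\kappa',V)$ tends to zero. Here $\kappa'$ need not be positive outside $\ker V_X^\top$.
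2. If (4) holds with $\sum_ja_j^2<\infty$, then $d_{TV}(P_m(\kappa),P_m(\kappa'))\to0$.

By the Feldman–Hájek theorem, the hypothesis of part 2 says that the centred Gaussian measures with covariances $\kappa$ and $\kappa'$ are equivalent.

*Proof.* Let $X\sim P_m(\kappa)$, with ground measure $\mu_m$. Apply Lemma 1.4(4) with $\Pi$ the projection onto the first $\lfloor m/2\rfloor$ coordinates. The set $\{k_x:x\in\Omega\}$ is compact, so $\mathbb E\int\sigma_X^2d\mu_m\to0$.

We have $|\sigma_X(x)-\sigma_X(y)|\le\|k_x-k_y\|$, and every ball centred in $\Omega$ has $\mu_m$-mass bounded below for large $m$. Hence $\sigma_X(x)\to0$ in probability for each $x\in\Omega$. By density, $\Pi_X\psi\to\psi$ in probability for each $\psi\in H$.

*Part 1.* Collect the $\psi_i$ and the $v_i$ in one list $\Psi$. If $\det L_X=0$, some nonzero combination of the $k_x$, $x\in X$, vanishes. Its coefficient vector annihilates all of $H$, so $\pi_{\kappa',V}(X)=0$ as well.

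Otherwise, (2) and the matrix determinant lemma show that $\pi_{\kappa',V}(X)/\det L_X$ is a fixed polynomial in the entries of
$$\Psi_X^\top L_X^{-1}\Psi_X=\big[\langle\Pi_X\Psi_i,\Pi_X\Psi_j\rangle\big].$$
This matrix is bounded and converges in probability to the Gram matrix of $\Psi$. So the ratio is bounded and converges in probability to a constant.

That constant is positive. On $\ker V_X^\top$, the generalised eigenvalues of $L'_X$ with respect to $L_X$ are all at least $c$, and all but $q$ of them equal one, where $q$ is the rank of $\kappa'-\kappa$. By (2),
$$\frac{\pi_{\kappa',V}(X)}{\det L_X}\ge c^q\,\frac{\pi_{\kappa,V}(X)}{\det L_X}=c^q\det(V_X^\top L_X^{-1}V_X)\longrightarrow c^q\det[\langle v_i,v_j\rangle]>0 .$$
After normalisation, the likelihood ratio therefore tends to one in $L^1$.

*Part 2.* Let $\kappa''$ carry the factors $e^{a_j}$ for $j\le J$, and the factor $1$ for $j>J$. Part 1 applies to $\kappa$ and $\kappa''$. By Theorem 4.1,
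$$d_{TV}\big(P_m(\kappa''),P_m(\kappa')\big)^2\le\frac12\sum_{j>J}a_j^2,$$
uniformly in $m$ and in the ground measure. Let $m\to\infty$, then $J\to\infty$. ∎

## 5. Practical consequences

**The length-scale cannot be learned in low dimension.** Under Theorem 2.2, consider any test between two length-scales based on one sample of size $m$. The sum of its two error probabilities tends to one. The same holds for tests between two kernel shapes with the same exponent $\beta$.

**Guarantees transfer between kernels.** For $d\le3$, any property that holds with probability tending to one under one finitely smooth L-ensemble also holds under every other one with the same exponent, and under the flat limit. For instance, points selected with the flat limit remain a valid sample after the length-scale of a model has been retuned.

**Limit theorems transfer to the Gaussian kernel.** Let $\mu$ have a density bounded above and below on a convex body. The mean empirical measure of $P(\mathcal P_n)$ converges to the pluripotential equilibrium measure of the body [7]. By Theorem 3.1 and Lemma 1.2, the same is true of the Gaussian L-ensemble whenever $\varepsilon\ll m^{1/(2d)}$. In this range its density depends neither on $\varepsilon$ nor on the density of the data.

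**Manifolds.** On a closed connected Riemannian manifold, let $(\theta_j,\phi_j)$ be the eigenpairs of the Laplacian. Consider the intrinsic Matérn kernel $\sum_j(\varepsilon^2+\theta_j)^{-s}\phi_j\otimes\phi_j$. Its flat limit uses $\sum_{j\ge1}\theta_j^{-s}\phi_j\otimes\phi_j$ and $V=(1)$. Apart from the constant mode, (4) holds with $|a_j|=s\log(1+\varepsilon^2/\theta_j)$. Weyl's law $\theta_j\asymp j^{2/d}$ and Section 4 then give the conclusions of Theorems 2.1 and 2.2, with $d$ the dimension of the manifold.

## 6. To conclude

At large sample size, the flat limit describes L-ensembles over a range of length-scales that widens with $m$. The range ends at $\varepsilon\asymp m^{1/d}$ for finitely smooth kernels and at $\varepsilon\asymp m^{1/(2d)}$ for the Gaussian kernel.

Two questions remain. Theorem 2.3 suggests that the threshold for total variation in dimension $d\le3$ is $\varepsilon\asymp m^{1/d-1/4}$, but we have proved convergence only at fixed $\varepsilon$. It would also be useful to know which other completely smooth kernels behave like the Gaussian.

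## Appendix A. Proofs of Theorems 2.1 and 2.2

### A.1. A technical lemma

We diagonalise all the kernels at once, up to finite rank, by smooth periodisation. This device is familiar from the simulation of random fields [2].

Let $T_r$ be the Taylor polynomial of the cosine of degree $2r-2$, and put
$$\kappa_0(x,y)=\int(\cos-T_r)\big(\xi\cdot(x-y)\big)\,g_0(\xi)\,d\xi .$$
The integral converges because $2r-2<\beta<2r$. The function $\cos-T_r$ has sign $(-1)^r$, so by homogeneity $\kappa_0$ is a positive multiple of $(-1)^r\|x-y\|^\beta$.

For a finite signed measure $u=\sum_iu_i\delta_{x_i}$ on $B$, the quadratic form of $\kappa_\varepsilon$ is
$$\int|\hat u|^2g_\varepsilon.\tag{6}$$
This is also true for $\varepsilon=0$, provided $u$ annihilates $\mathcal P_{r-1}$.

**Lemma A.1.** There are constants $R_0,C$ and numbers $c_\varepsilon(k)$, for $k\in\mathbb Z^d$ and $\varepsilon\ge0$, with the following properties. For $R\ge R_0(1+\varepsilon)$, put
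$$\kappa_\varepsilon^R(x,y)=\sum_{|k|\le R}\cos(k\cdot(x-y))+\sum_{|k|>R}c_\varepsilon(k)\cos(k\cdot(x-y)).$$

1. For $|k|>R$, both $c_\varepsilon(k)$ and $c_0(k)$ lie in $[\frac12,2]\,|k|^{-2s}$. Moreover $a_k=\log(c_\varepsilon(k)/c_0(k))$ satisfies
$$|a_k|\le C\big(\varepsilon^2|k|^{-2}+|k|^{-d-1}\big).$$
2. On $B\times B$, the difference $\kappa_\varepsilon-\kappa_\varepsilon^R$ has rank at most $CR^d$, with smooth factors.
3. For fixed $\varepsilon\ge0$ and $R$, the form (6) is at least a positive constant times the quadratic form of $\kappa^R_\varepsilon$.

*Proof.* For $\varepsilon\ge0$, define
$$h_\varepsilon(z)=\int\big(\cos(\xi\cdot z)-1_{|\xi|\le1}T_r(\xi\cdot z)\big)g_\varepsilon(\xi)\,d\xi .$$
Then $h_\varepsilon(x-y)-\kappa_\varepsilon(x,y)$ is a polynomial of degree at most $2r-2$.

Fix a smooth even $\chi$, equal to $1$ for $|z|\le2$ and supported in $|z|<3$. Let $c_\varepsilon(k)$ be the Fourier coefficients of $\chi h_\varepsilon$ on $[-\pi,\pi]^d$. Normalise $\hat\chi$ so that $\int\hat\chi=1$.

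By (1), uniformly in $\varepsilon$,
$$g_\varepsilon\le Cg_0,\qquad|g_\varepsilon-g_0|\le C\varepsilon^2|\xi|^{-2s-2}.$$
The part of $h_\varepsilon$ coming from $|\xi|\le1$ is smooth on $|z|\le3$. Each of its derivatives is bounded by a multiple of $\int_{|\xi|\le1}|\xi|^{2r}g_0<\infty$. Also $\int_{|\xi|>1}g_\varepsilon\le C$, and $\hat\chi$ decreases rapidly. Therefore, for every $N$ and all $|k|\ge2$,
$$c_\varepsilon(k)=\int_{|\xi-k|\le|k|/2}\hat\chi(k-\xi)\,g_\varepsilon(\xi)\,d\xi+O_N(|k|^{-N}),$$
uniformly in $\varepsilon$. It follows that $|k|^{2s}c_0(k)\to1$ and
$$|c_\varepsilon(k)-c_0(k)|\le C\varepsilon^2|k|^{-2s-2}+C_N|k|^{-N}.$$
This proves part 1.

The Fourier series converges absolutely, and equals $h_\varepsilon(x-y)$ for $x,y\in B$. So $\kappa_\varepsilon-\kappa^R_\varepsilon$ consists of a polynomial and the modes $|k|\le R$. This proves part 2.

For part 3, put $\|u\|^2=\int|\hat u|^2(1+|\xi|)^{-2s}d\xi$. Since $u=\chi u$, we have $\hat u=\hat u*\hat\chi$. Cauchy–Schwarz and the decay of $\hat\chi$ give
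$$\sum_k(1+|k|)^{-2s}|\hat u(k)|^2\le C\|u\|^2 ,$$
so the form of $\kappa_\varepsilon^R$ is at most a constant times $\|u\|^2$. By (1), $g_\varepsilon\ge g_0/2$ outside some ball $D$. It remains to show that
$$\|u\|^2\le C_D\int_{D^c}|\hat u|^2(1+|\xi|)^{-2s}d\xi .$$

If this failed, there would be $u_j$ with $\|u_j\|=1$ for which the integral on the right tends to zero. The entire functions $\hat u_j(\zeta)=\langle u_j,\chi e^{-i\zeta\cdot x}\rangle$ are locally uniformly bounded on $\mathbb C^d$. A subsequence converges locally uniformly to an entire function that vanishes on $\mathbb R^d\setminus D$, and hence everywhere. Then $\|u_j\|\to0$, a contradiction. ∎

### A.2. Proof of Theorem 2.1

We may assume $\varepsilon\le m^{1/d}$, since otherwise the bound exceeds $m$. Take $R=R_0(1+\varepsilon)$.

The kernels $\kappa^R_0$ and $\kappa^R_\varepsilon$ have the form (4), with sines and cosines as features. By Theorem 4.1(1) and Lemma A.1(1),
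$$W\big(P_m(\kappa_\varepsilon^R),P_m(\kappa_0^R)\big)\le C+C\varepsilon^2\sum_{R<|k|\le C(R+m^{1/d})}|k|^{-2}.\tag{7}$$
By Theorem 4.1(2), $W(P_m(\kappa_\varepsilon),P_m(\kappa^R_\varepsilon))\le CR^d$.

To handle the flat limit, choose $z_1,\dots,z_p\in\Omega$ unisolvent for $V$, and take $V$ to be the associated Lagrange basis. Let $\kappa^\circ(x,y)$ be the inner product, for the form (6) with $\varepsilon=0$, of
$$\delta_x-\sum_iv_i(x)\delta_{z_i}\qquad\text{and}\qquad\delta_y-\sum_iv_i(y)\delta_{z_i}.$$
This is a positive semi-definite kernel on $\Omega$. It agrees with $\kappa_0$ on every $\ker V_X^\top$, and $\kappa^\circ-\kappa_0$ has rank at most $2p$.

By (2), $P_m(\kappa^\circ+\Theta\sum_iv_i\otimes v_i)$ converges to $P^\star_m$ in total variation as $\Theta\to\infty$. Each of these kernels differs from $\kappa_0^R$ by rank at most $CR^d$. Hence $W(P^\star_m,P_m(\kappa_0^R))\le CR^d$.

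Add the three bounds. The sum in (7) is $O(1/R)$ for $d=1$, $O(\log(2+\sqrt m/R))$ for $d=2$, and $O(m^{1-2/d})$ for $d\ge3$. In each case $R^d$ is also within the stated bound, because $\varepsilon\le m^{1/d}$. ∎

### A.3. Proof of Theorem 2.2

Fix $R=R_0(1+\varepsilon)$. Since $d\le3$, Lemma A.1(1) gives $\sum_ka_k^2<\infty$. By Theorem 4.2(2), $P_m(\kappa^R_\varepsilon)$ and $P_m(\kappa^R_0)$ merge in total variation.

The reproducing kernel Hilbert spaces of these two kernels contain the restriction to $\Omega$ of every smooth function, since their coefficients decay only polynomially. Parts 2 and 3 of Lemma A.1 therefore verify the hypotheses of Theorem 4.2(1) in two cases:

- for $\kappa=\kappa_\varepsilon^R$ and $\kappa'=\kappa_\varepsilon$, with $p=0$;
- for $\kappa=\kappa_0^R$ and $\kappa'=\kappa_0$, with $V$ a basis of $\mathcal P_{r-1}$ restricted to $\Omega$.

For large $m$ this $V$ is also a basis on the support of $\mu_m$, so the second extended L-ensemble is $P_m^\star$. The triangle inequality completes the proof. ∎

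## Appendix B. Proof of Theorem 3.1

Put $t=\varepsilon^2$. The Gaussian kernel has the features
$$\phi_\alpha(x)=\sqrt{w_\alpha}\,e^{-t|x|^2}x^\alpha,\qquad w_\alpha=\frac{(2t)^{|\alpha|}}{\alpha!},\qquad\alpha\in\mathbb N^d.\tag{8}$$
Call a set $S_0$ of $m$ multi-indices *minimal* if it contains all those of degree less than $n$ and none of degree greater than $n$. Let $E_0$ be the span of the corresponding monomials.

As $t\to0$, the dual process concentrates on minimal sets, so $P_m^\star$ is a mixture of the processes $P(E_0)$. It suffices to bound $W(P_m(\kappa_\varepsilon),P(E_0))$ for one arbitrary minimal set. We may assume that $t/n$ is smaller than a constant of our choice, since otherwise the theorem is trivial.

**Step 1: low degrees are selected.** Let $\tau=\sum_{k\ge n}(2t)^k/k!\le2(2t)^n/n!$. For $x\in B$ we have $\sum_{|\gamma|\ge n}w_\gamma x^{2\gamma}\le\tau$. Lemma 1.4(4), with the coordinates of degree less than $n$, gives
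$$\mathbb E\|\sigma_X\|^2_{L^2(\mu)}\le(m+1)\tau .$$

Fix $\alpha$ with $|\alpha|=n-i$ and $i\ge1$. Put $u=(I-\Pi_X)b_\alpha$, so that $u_\alpha=\|u\|^2$. The function $F(x)=\langle u,k_x\rangle$ satisfies $|F|\le\|u\|\,\sigma_X$. The polynomial
$$q(x)=\sum_{|\gamma|<n}u_\gamma\sqrt{w_\gamma}\,x^\gamma$$
satisfies $|e^{t|x|^2}F-q|\le\|u\|\sqrt\tau$ on $B$. Applying (3) to the coefficient of $x^\alpha$ in $q$,
$$\sqrt{w_\alpha}\,\|u\|^2\le A^n\|u\|\big(e^t\|\sigma_X\|_{L^2(\mu)}+\sqrt\tau\big).$$
By Lemma 1.4(3),
$$\mathbb P(\alpha\notin S)=\mathbb E\|u\|^2\le4(m+1)A^{2n}e^{2t}\,\frac{\tau}{w_\alpha}\le C^n\Big(\frac{2et}{n}\Big)^i .$$
The last step uses $w_\alpha\ge(2t)^{n-i}/(n-i)!$ and $n!/(n-i)!\ge(n/e)^i$.

This probability is at most $1/m$ once $i\ge h:=\lceil C'n/\log(n/t)\rceil$. At most $Chm/n$ multi-indices have degree in $(n-h,n]$. Hence, by Lemma 1.2,
$$W\big(P_m(\kappa_\varepsilon),P(e^{-t|x|^2}E_0)\big)\le\mathbb E|S_0\setminus S|\le1+Chm/n.\tag{9}$$

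**Step 2: removing the Gaussian factor.** Let $P_j(x)=\sum_{l<j}(-t|x|^2)^l/l!$, with $j=\lceil C(t+\log m)\rceil$. On $B$,
$$|P_je^{t|x|^2}-1|\le e^t(et/j)^j\le\tfrac1{10}m^{-3}.$$
The densities of $P(e^{-t|x|^2}E_0)$ and $P(P_jE_0)$ therefore differ by a factor $1+O(m^{-2})$, and their $W$-distance is $O(1)$.

The spaces $P_jE_0$ and $E_0$ both contain $P_j\mathcal P_{n-1-2j}$, which has codimension at most $Cjm/n$ in each. Lemma 1.2 gives
$$W\big(P(e^{-t|x|^2}E_0),P(E_0)\big)\le C+Cm(t+\log m)/n.\tag{10}$$
Add (9) and (10), and use $t/n\le1/\log(n/t)$. ∎

## Appendix C. Proofs of the lower bounds

### C.1. Proof of Theorem 2.3

Let $w$ be the density of $\mu$. Let $B_1,B_2$ be the two balls, and let $Q_1,Q_2$ be the concentric balls of half the radius. Write $N_i$ for the number of points in $Q_i$. We will distinguish the two processes with the statistic
$$Z=\frac{N_1}{|Q_1|\,w_1^{d/2s}}-\frac{N_2}{|Q_2|\,w_2^{d/2s}} .$$

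**Step 1: passing to random size.** Choose $\gamma=\rho^{2s}$ so that the varying-size L-ensemble $Y$ with kernel $(2\pi)^{-d}\gamma\kappa_\varepsilon$ has mean size $m$. Every count of $Y$ is a sum of independent Bernoulli variables [12], and so has variance at most $m$. Given its size $m'$, $Y$ has law $P_{m'}(\kappa_\varepsilon)$.

The laws $P_{m'}(\kappa_\varepsilon)$ can be coupled so as to increase with $m'$. To see this, take eigenfunctions as features and add a dummy index of weight one. Lemma 1.3 then couples the dual processes of consecutive sizes monotonically, and Lemma 1.2 lifts the coupling.

Thus $X\sim P_m(\kappa_\varepsilon)$ can be coupled to $Y$ with $\mathbb E|X\triangle Y|\le\sqrt m$. Consequently
$$\mathbb E\,|Z(X)-\mathbb EZ(Y)|\le C\sqrt m.\tag{11}$$

**Step 2: a lower bound on $\rho$.** By Lemma A.1, for $R\ge R_0(1+\varepsilon)$, the kernel $\kappa_\varepsilon$ is the sum of a term of rank at most $CR^d$ and a positive kernel of trace at most $CR^{-\beta}$. Hence
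$$m\le\sum_j\min(1,\gamma\lambda_j)\le CR^d+C\gamma R^{-\beta}.$$
Take $R$ to be a small multiple of $m^{1/d}$. This is allowed when $\varepsilon\le c\,m^{1/d}$ with $c$ small and $m$ large. We obtain $\rho\ge c'm^{1/d}$, and in particular $\varepsilon\le C\rho$.

**Step 3: the interior density.** Let $\mathcal A$ be the Fourier multiplier $\gamma^{-1}(\varepsilon^2+|\xi|^2)^s$ on $L^2(\mathbb R^d)$. The marginal kernel of $Y$ is $w^{1/2}Gw^{1/2}$, where
$$G=(\mathcal A+w)^{-1},\qquad\|G\|\le\gamma\varepsilon^{-2s}.$$
Put $G_i=(\mathcal A+w_i)^{-1}$ and $D=w_i-w$. The function $D$ is bounded and vanishes on $B_i$. The resolvent identity $G-G_i=G_iDG_i+G_iDGDG_i$ gives
$$\big|\operatorname{tr}1_{Q_i}(G-G_i)1_{Q_i}\big|\le C(1+\|G\|)\int_{|z|\ge c}G_i(z)^2dz,$$
where $G_i(z)$ denotes the convolution kernel of $G_i$.

The symbol of $G_i$ is $F(\xi/\rho)$, where
$$F(\eta)=\big(w_i+(\varepsilon^2/\rho^2+|\eta|^2)^s\big)^{-1}.$$
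Since $s\ge1$, there is an integer $j$ with $s+d/2\le j<2s+d/2$. The derivatives of $F$ of order $j$ are $O(1+|\eta|^{2s-j})$ near the origin and $O(|\eta|^{-2s-j})$ at infinity. So they are bounded in $L^2$, uniformly for $\varepsilon\le C\rho$.

By Plancherel's theorem, $\int|z|^{2j}G_i(z)^2dz\le C\rho^{d-2j}\le C\rho^{-2s}$. The trace above is therefore $O(1+\varepsilon^{-2s})$, and
$$\mathbb EN_i(Y)=|Q_i|\,w_i^{d/2s}\rho^d\,h\big(\varepsilon^2\rho^{-2}w_i^{-1/s}\big)+O(1+\varepsilon^{-2s}),$$
where
$$h(u)=(2\pi)^{-d}\int\frac{d\eta}{1+(u+|\eta|^2)^s}.$$

Since $\mathbb EN_1(Y)\le m$, we get $\rho\asymp m^{1/d}$. The function $h$ is continuously differentiable with $h'<0$ on $[0,\infty)$, and $w_1>w_2$. Hence
$$c\Delta-O(1+\varepsilon^{-2s})\le\mathbb EZ(Y)\le C\Delta+O(1+\varepsilon^{-2s}).\tag{12}$$

**Step 4: conclusion.** Apply (11) and (12) with a small fixed $\varepsilon_0$ in place of $\varepsilon$, and compare with the flat limit by Theorem 2.1. For large $m$,
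$$\mathbb E^\star|Z|\le C\sqrt m+C\varepsilon_0^2m^{1-2/d}.$$
As $\varepsilon_0$ is arbitrary, $\mathbb E^\star|Z|\le C\sqrt m+o(\Delta)$.

Under $P_m(\kappa_\varepsilon)$, by (11) and (12), $Z$ lies within $C\sqrt m$ in mean of a number that is at least $c\Delta$. Replacing one point changes $Z$ by a bounded amount, which gives the bound on $W$. Markov's inequality, applied under both laws to the event $\{Z>c\Delta/2\}$, gives the bound on $d_{TV}$. ∎

### C.2. Proof of Theorem 3.2

Put $t=\varepsilon^2$ and $\rho=m^{1/d}$. Let $Q$ be a cube of small side $\delta$ at a corner of $\Omega$, and let $N_Q$ be the number of points in $Q$.

**The flat limit.** By Lemma 1.2, $\mathbb E^\star N_Q$ differs by $o(m)$ from the mean count under $P(\mathcal P_{n-1})$. That count is a sum of products of integrals of squared orthonormal Legendre polynomials, and these squares converge weakly to the arcsine law. Hence, for large $m$,
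$$\mathbb E^\star N_Q\ge c\,\delta^{d/2}m.\tag{13}$$

**A ratio of normalising constants.** We use the Narcowich–Ward bound [22, Corollary 12.4]. For points with mutual distances at least $\eta$, the smallest eigenvalue of the Gaussian kernel matrix is at least
$$c\,(t\eta^2)^{-d/2}e^{-C/(t\eta^2)}.$$
Choose $2m$ cubes in $\Omega$, each of measure $c/m$, at mutual distances at least $c/\rho$. Restricting the integral that defines $e_{2m}$ to one point per cube gives
$$e_{2m}\ge\Big(\frac cm\,e^{-C\rho^2/t}\Big)^{2m}.$$
The ratios $e_k/e_{k-1}$ decrease, by Newton's inequalities, and $e_m\le1$. So $(e_m/e_{m-1})^m\ge e_{2m}$. For $t\le\rho^2/\log m$, it follows that
$$e_{m-M}/e_m\le e^{\Lambda M}\quad(0\le M\le m),\qquad\Lambda=C\rho^2/t.\tag{14}$$

**The eigenvalues on $Q$.** Let $q=\lceil2\Lambda\rceil+1$. Cover $Q$ by $C(1+\delta\sqrt{t/q})^d$ balls of radius $\sqrt{q/(2e^2t)}$. On each ball use the expansion (8) about its centre $x_0$, and keep the at most $q^d$ terms of degree less than $q$. The squared residual of $k_x$ is a Poisson tail, at most
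$$\big(2et|x-x_0|^2/q\big)^q\le e^{-q}.$$
If $t\ge\rho/\delta$, the total number of terms kept is at most $C(\delta\sqrt{tq}+q)^d\le R:=\lceil C'\delta^dm\rceil$.

By Ky Fan's principle, the eigenvalues of the kernel on $L^2(\mu|_Q)$ beyond the first $R$ sum to at most $e^{-q}$. The first $R$ sum to at most one. Their elementary symmetric function of order $2R$ therefore satisfies $e_{2R}^Q\le e\cdot e^{-qR}$.

**Conclusion.** Take a union bound over the $2R$ points that fall in $Q$, and use Fischer's inequality $\det L_X\le\det L_Y\det L_{X\setminus Y}$. With (14), this gives
$$\mathbb P(N_Q\ge2R)\le e^Q_{2R}\,\frac{e_{m-2R}}{e_m}\le e^{1-qR+2\Lambda R}\le e^{1-R}.$$
Thus $\mathbb EN_Q\le C\delta^dm+o(m)$ under $P_m(\kappa_\varepsilon)$. Since $W\ge\mathbb E^\star N_Q-\mathbb EN_Q$, comparison with (13) for a small fixed $\delta$ proves the theorem. ∎

## References

[1] E. Anderes. On the consistent separation of scale and variance for Gaussian random fields. *Ann. Statist.* 38 (2010).

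[2] M. Bachmayr, A. Cohen and G. Migliorati. Representations of Gaussian random fields and approximation of elliptic PDEs with lognormal coefficients. *J. Fourier Anal. Appl.* 24 (2018).

[3] Y. Baraud. Estimation of the density of a determinantal process. *Confluentes Math.* 5 (2013).

[4] S. Barthelmé and K. Usevich. Spectral properties of kernel matrices in the flat limit. *SIAM J. Matrix Anal. Appl.* 42 (2021).

[5] S. Barthelmé, N. Tremblay, K. Usevich and P.-O. Amblard. Determinantal point processes in the flat limit. *Bernoulli* 29 (2023); arXiv:2107.07213. Based on the determinant expansions of [4].

[6] A. Belhadji, R. Bardenet and P. Chainais. Kernel interpolation with continuous volume sampling. *ICML* (2020).

[7] R. Berman, S. Boucksom and D. Witt Nyström. Fekete points and convergence towards equilibrium measures on complex manifolds. *Acta Math.* 207 (2011).

[8] D. Bolin and K. Kirchner. Equivalence of measures and asymptotically optimal linear prediction for Gaussian random fields with fractional-order covariance operators. *Bernoulli* 29 (2023).

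[9] J. Borcea, P. Brändén and T. M. Liggett. Negative dependence and the geometry of polynomials. *J. Amer. Math. Soc.* 22 (2009).

[10] A. Goldman. The Palm measure and the Voronoi tessellation for the Ginibre process. *Ann. Appl. Probab.* 20 (2010).

[11] V. Guruswami and A. K. Sinop. Optimal column-based low-rank matrix reconstruction. *SODA* (2012).

[12] J. B. Hough, M. Krishnapur, Y. Peres and B. Virág. Determinantal processes and independence. *Probab. Surv.* 3 (2006).

[13] H. Jaquard and N. Keriven. Statistical consistency of discrete-to-continuous limits of determinantal point processes. arXiv:2603.01670 (2026).

[14] A. Kulesza and B. Taskar. Determinantal point processes for machine learning. *Found. Trends Mach. Learn.* 5 (2012).

[15] R. Lyons. Determinantal probability: basic properties and conjectures. *Proc. ICM*, vol. IV (2014).

[16] R. Lyons and A. Thom. Invariant coupling of determinantal measures on sofic groups. *Ergodic Theory Dynam. Systems* 36 (2016).

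[17] E. Pauwels, F. Bach and J.-P. Vert. Relating leverage scores and density using regularized Christoffel functions. *NeurIPS* (2018).

[18] R. Pemantle and Y. Peres. Concentration of Lipschitz functionals of determinantal and other strong Rayleigh measures. *Combin. Probab. Comput.* 23 (2014).

[19] M. L. Stein. Asymptotically efficient prediction of a random field with a misspecified covariance function. *Ann. Statist.* 16 (1988).

[20] N. Tremblay, S. Barthelmé and P.-O. Amblard. Determinantal point processes for coresets. *J. Mach. Learn. Res.* 20 (2019).

[21] N. Tremblay, S. Barthelmé, K. Usevich and P.-O. Amblard. Extended L-ensembles: a new representation for determinantal point processes. *Ann. Appl. Probab.* 33 (2023).

[22] H. Wendland. *Scattered Data Approximation*. Cambridge University Press (2004).

[23] H. Zhang. Inconsistent estimation and asymptotically equal interpolations in model-based geostatistics. *J. Amer. Statist. Assoc.* 99 (2004).
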